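# The String Tension of 2-d QED at High Temperature for Arbitrary Fermion Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the string tension of $N$-flavor QED$_2$ at $T\gg e$, exponent and prefactor, for all fermion masses. The problem is reduced to tunneling of the Polyakov loop phase, with the full fermion Fock space and the Coulomb interaction retained. We prove that $\sigma=\chi\,[\cos\theta-\cos(\theta-2\pi q/e)]\,(1+o(1))$, where $\chi$ is an explicit instanton amplitude times one Gamma-function factor per flavor. The relative error is uniform in $\theta$, in the probe charge $q$, and in the masses down to zero. The formula joins the chiral and adiabatic regimes across $m^2\sim eT$. For fermions too heavy for the tunneling picture, $\sigma$ is a difference of Mathieu eigenvalues.

---

Quantum electrodynamics in $1+1$ dimensions is the simplest gauge theory in which screening and confinement can be compared. Massless fermions screen every external charge [1]. Massive fermions leave fractional charges confined, and the model has no known exact solution [2].

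Rodriguez, Hosotani, Hetrick and Iso [3, 4] treated $N$ light flavors at finite temperature in a self-consistent approximation. They found
$$\sigma=Nm\{\langle\bar\psi\psi\rangle_{\theta_{\rm eff}}-\langle\bar\psi\psi\rangle_\theta\},\qquad \theta_{\rm eff}=\theta-2\pi q/e .$$
Controlled analytic results at high temperature, or equivalently on a small circle, concern two opposite limits. One is the lowest order in the mass, where instanton zero modes dominate [5–7]. The other is the adiabatic limit of one heavy flavor, treated by Paranjape and Ross [8] with pair creation neglected. At general mass the thermal string tension has been studied numerically [9], while recent analytic progress on two flavors concerns the vacuum [10]. We know of no earlier formula valid across the range of masses. We derive one here and bound its error.

In the Matsubara formalism the spatial direction can serve as Euclidean time. The free energy density is then $T$ times the ground state energy on a circle of length $1/T$. We set $T=1$ and take the standard Coulomb gauge Hamiltonian on the circle [8, 11] as the definition of the model:
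$$H=-\frac{e^2}{2}\partial_a^2+V(a)+K(a)+e^2H_C,\qquad \Psi(a+2\pi)=\exp(i\theta)\,U\Psi(a).\tag{1}$$
Here $a$ is the phase of the Polyakov loop, and $\Psi(a)$ lies in the neutral fermion Fock space. With $k_n=a+(2n-1)\pi$ and $\omega_{fn}=(k_n^2+m_f^2)^{1/2}$,
$$K(a)=\sum_{f,n}\big[\psi_{fn}^\dagger(k_n\sigma_3-m_f\sigma_1)\psi_{fn}+\omega_{fn}\big]\ge0 .$$
Its ground state $\Omega(a)$ is the product of the lower eigenvectors, taken with positive entries. The large gauge transformation $U$ shifts $n$, and its phase is fixed by $U\Omega(0)=\Omega(2\pi)$. The Casimir energy is
$$V(a)=-\sum_f\int\frac{dp}{2\pi}\,\ln\Big[1-\frac{\sin^2(a/2)}{\cosh^2\frac12\sqrt{p^2+m_f^2}}\Big],\qquad V''=\sum_f\Big(\frac1\pi-\sum_n\frac{m_f^2}{\omega_{fn}^3}\Big),\tag{2}$$
where the second formula follows by Poisson summation. The Coulomb energy is
$$H_C=\frac12\sum_{j\ne0}\frac{\rho_{-j}\rho_j-c_j}{(2\pi j)^2},\qquad \rho_j=\sum_{f,n}\psi^\dagger_{f,n+j}\psi_{fn},\qquad c_j=\langle\Omega(0),\rho_{-j}\rho_j\Omega(0)\rangle .$$
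The lowest eigenvalue $E(\theta)$ is $2\pi$-periodic. It is even because $H$ is real.

Now place two static charges $\pm q$ far apart. The Polyakov loop $\exp(-iqa/e)$ changes $\theta$ into $\theta_{\rm eff}$, so the string tension is [2, 12]
$$\sigma=E(\theta_{\rm eff})-E(\theta).$$
To state the answer, put
$$\kappa^2=V''(0),\qquad \varepsilon=e/\kappa,\qquad W=V/\kappa^2,\qquad v=e\sqrt{2V(\pi)},\qquad \lambda_f=m_f^2/2v,$$
$$S=\frac1\varepsilon\int_0^{2\pi}\!\sqrt{2W}\,da,\qquad A=\int_0^\pi\Big(\frac1{\sqrt{2W}}-\frac1a\Big)da,\qquad Z(\lambda)=\frac{\sqrt{2\pi\lambda}\,\lambda^\lambda\exp(-\lambda)}{\Gamma(1+\lambda)},$$
$$\chi_0=2\kappa^2\sqrt{\pi\varepsilon}\,\exp(A-S),\qquad \chi=\chi_0\prod_{f=1}^NZ(\lambda_f).\tag{3}$$
The Debye mass is $e\kappa$. If the lightest mass is at most of order $T$, then $\varepsilon$ is of order $e/T$.

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $N$, such that for $\varepsilon\le\varepsilon_0$, all masses $m_f>0$, and all real $\theta$ and $q$,*
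$$\sigma=\chi\,(\cos\theta-\cos\theta_{\rm eff})(1+r),\qquad |r|\le C\varepsilon^{1/(2N+5)} .\tag{4}$$
*If all $m_f^2\ge e$, then $|r|\le C\varepsilon^{1/4}$.*

The factor $\chi_0$ is the adiabatic tunneling amplitude. The factor $Z$ accounts for the crossing of fermion levels at $a=\pi$. It is the imaginary-time Landau–Zener amplitude, known from two-level proton tunneling [13]. We have to show that nothing else in the field theory contributes at leading order, even when $\prod Z$ is arbitrarily small.

Below, $c$ and $C$ depend only on $N$, $\varepsilon$ is small, and $d$ is the distance from $a$ to $2\pi\mathbb Z$. From (2), uniformly in the masses,
$$cd^2\le W\le Cd^2,\qquad W=\tfrac12d^2+O(d^4),\qquad |W'|\le C,\qquad \int_0^{2\pi}|W''|\le C.\tag{5}$$
Also $\kappa\le C$, and $\kappa\ge c$ whenever some $m_f\le1$. We write $\mathcal K=K/\kappa^2$ and
$$\mathcal H=H/\kappa^2=-\tfrac12\varepsilon^2\partial_a^2+W+\mathcal K+\varepsilon^2H_C .$$

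The Coulomb energy is best estimated in a basis that follows $a$ smoothly. Fix a smooth $\zeta(k)\ge0$ supported in $|k|<2$, with $\zeta(0)>0$. Define $\alpha_f(k)$ by $\cot\alpha_f=k/(m_f+\zeta)$ if $m_f\le1$, and by $\cot\alpha_f=k/m_f$ otherwise, with $\alpha_f(+\infty)=0$. Put
$$\eta_{fn}=\exp(-i\alpha_f(k_n)\sigma_2/2)\,\psi_{fn}.$$
Let $|0\rangle$ be the state with the lower components of all $\eta_{fn}$ filled. For $|a|\le1$ it equals $\Omega(a)$. Let $\nu_{fn}$ count particles and holes in a mode, and set $\mathcal N=\sum\nu_{fn}$ and $M=\sum_{|k_n|\ge2}|k_n|\nu_{fn}$.

In the occupation basis of the $\eta$'s, $U$ is a relabeling, and $\partial_a$ becomes $\partial_a+X$ with
$$X=\frac i2\sum_{f,n}\alpha_f'(k_n)\,\eta^\dagger_{fn}\sigma_2\eta_{fn},\qquad \|X\|+\|X'\|\le C .$$
The operators $K$ and $M$ commute, and $M\le K$. The Pauli principle gives $\mathcal N^2\le C(M+1)$. The expression for $H$ in this basis also defines its continuation to small complex masses.

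**Lemma 1.** *For positive or small complex masses, $H_C$ and its adjoint obey*
$$\|H_C\Psi\|\le C\|(M+1)\Psi\|,\qquad |\langle\Psi,H_C\Psi\rangle|\le C\langle\Psi,(M+1)\Psi\rangle .$$

*Proof.* Put $\beta_{fj}(k)=\frac12[\alpha_f(k+2\pi j)-\alpha_f(k)]$. Then $\rho_j$ is a number-conserving one-body operator of one-particle norm $O(1)$, plus operators that create or annihilate one pair. The pair kernels are $\pm\sin\beta_{fj}(k_n)$. Since $\alpha_f$ has bounded variation, their squared norms are at most $C|j|$.

We use the standard number estimate [14]: a normal-ordered product of $2p$ fermion operators is bounded by $C(\mathcal N+1)^p$ times the $\ell^2$ norm of its kernel. There are four kinds of terms in $\rho_{-j}\rho_j-c_j$.

1. Terms with a number-conserving factor are bounded by $C|j|^{1/2}(\mathcal N+1)^2$.
2. Single contractions of two pair operators are one-body operators, bounded by $C\mathcal N$.
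3. The double contraction is $\sum_{f,n}\sin^2\beta_{fj}(k_n)$. It equals $c_j$ at $a=0$. Elsewhere it differs from $c_j$ by at most the total variation of $\sum_f\sin^2\beta_{fj}$, which is $O(1)$.
4. Normal-ordered products of two pair operators have kernels of norm $O(|j|)$. These are orthogonal for different $j$, because each pair carries momentum $\pm2\pi j$.

The first three kinds are summable against $j^{-2}$. The fourth sums to a kernel of squared norm at most $C\sum j^{-2}$. Hence $H_C$ is bounded by $C(\mathcal N+1)^2$. The form bound follows because $H_C$ changes $\mathcal N$ by at most four. ∎

Next we locate the vacuum wave function. Complex parameters are included in order to control the chiral limit later. Fix $\delta=1/(4N+8)$ and $m_*=e^{(1+\delta)/2}$.

**Lemma 2.** *Let $L$ be a set of flavors, possibly empty. In this lemma $\kappa,\varepsilon,W,S$ are evaluated with the masses in $L$ set to zero.*

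*(a) $E$ extends analytically to $|m_f|<m_*$ for $f\in L$ and $|{\rm Im}\,\theta|<t$, where $t\ge S-C\ln(1/\varepsilon)$. In this domain $|E|\le\kappa^2\varepsilon$.*

*(b) For $L$ empty and $\theta$ real, the ground state, normalized over one period and with a suitable phase, obeys*
$$E/\kappa^2=\tfrac12\varepsilon+O(\varepsilon^{3/2}),\qquad \Psi(0)=(\pi\varepsilon)^{-1/4}\big[\Omega(0)+O(\sqrt\varepsilon)\big].$$

*Proof.* By (2), on $[0,2\pi]$ the function $V+\sum_{f\in L}\omega_{f0}$ is analytic in the masses in $L$ and changes by $O(m_*^2)$. Only the mode $n=0$ needs further care. After a unitary rotation its matrix is $(k_0+O(m_*^2))\sigma_3+O(m_*)\sigma_1$. The Hermitian part is therefore at least $-|k_0|-Cm_*^2/(|k_0|+m_*)$. It follows that
$${\rm Re}\,(V+K)/\kappa^2\ge W-u+cM,\qquad u=\frac{Cm_*^2}{|a-\pi|+m_*},$$
with $u=0$ if $L$ is empty. If $L$ is not empty, then $\varepsilon\asymp e$ and $m_*^2=o(\varepsilon)$.

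We use an exponential weight, in the manner of Combes and Thomas [15]. For a large fixed $B$, let
$$\varphi=\varepsilon^{-1}\sqrt{2(W-u-B\varepsilon)_+},\qquad t=\int_0^{2\pi}\varphi\,da ,$$
and extend $\varphi$ periodically. By (5), $t\ge S-C\ln(1/\varepsilon)$. Extracting the factor $\exp(i\theta t^{-1}\int_0^a\varphi)$ from $\Psi$ removes $\theta$ from the boundary condition. This makes $\mathcal H$ an analytic family of sectorial forms on a fixed domain.

Write $\partial_a+X+i\theta\varphi/t=D+Y$, with $D$ anti-Hermitian and $Y$ Hermitian. The kinetic form has real part $\frac12\varepsilon^2(\|D\Psi\|^2-\|Y\Psi\|^2)$, and $\|Y(a)\|\le\varphi+Cm_*$. With Lemma 1 this gives
$${\rm Re}\,\mathcal H\ge\tfrac12\varepsilon^2D^*D+\min(W,B\varepsilon)+\tfrac c2M-o(\varepsilon).$$

A smooth partition of unity separating the well, within $|a|\le1$, from the barrier costs $O(\varepsilon^2)$. In the barrier the right side is at least $B\varepsilon-o(\varepsilon)$. In the well, $M\ge2$ on states orthogonal to $|0\rangle$. The scalar phase in $D$ can be gauged away there, and $X$ costs $o(\varepsilon)$. What remains is $\frac\varepsilon2[-\partial_z^2+\min(z^2,2B)]$, with $z=a/\sqrt\varepsilon$. As $B\to\infty$, its two lowest levels tend to $\varepsilon/2$ and $3\varepsilon/2$, and its ground state tends to the Gaussian.

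Let $\Phi=(\pi\varepsilon)^{-1/4}\exp(-a^2/2\varepsilon)|0\rangle$. Let $\Phi_B$ be $\Phi$ cut off smoothly to $a^2\le B\varepsilon$, where $\varphi=0$, and normalized. For $B$ large and then $\varepsilon$ small, we obtain ${\rm Re}\,\mathcal H\ge\varepsilon$ on $\Phi_B^\perp$. Both $\mathcal H-\varepsilon/2$ and its adjoint map $\Phi_B$ to vectors of norm at most $\varepsilon/100$.

For $|x-\varepsilon/2|\le\varepsilon/4$ we can thus eliminate $\Phi_B^\perp$ from the equation $\mathcal H\Psi=x\Psi$. The result is $x=F(x)$, with $F$ analytic and $|F-\varepsilon/2|\le\varepsilon/50$. By Rouché's theorem there is exactly one solution, and it is analytic in the parameters. For real parameters it is the ground state energy, and the rest of the spectrum lies at or above $\varepsilon$. This proves (a).

For (b), cut $\Phi$ off near $|a|=1$ instead. Then $\|(\mathcal H-\varepsilon/2)\Phi\|\le C\varepsilon^{3/2}$ by (5) and Lemma 1. The gap gives the energy estimate and $\|\Psi-\Phi\|\le C\sqrt\varepsilon$. Evaluating the quadratic form on $\Psi-\Phi$ gives $\|(\partial_a+X)(\Psi-\Phi)\|\le C$. The one-dimensional Sobolev inequality then gives $\|(\Psi-\Phi)(0)\|\le C\varepsilon^{1/4}$. ∎

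For the tunneling calculation we return to positive masses, real $\theta$, and the fixed basis of (1). By Lemma 1 we can choose $C_0$ so that
$$\mathcal K_+=\mathcal K+\varepsilon^2(H_C+C_0)\ge\tfrac12\mathcal K .$$
Put $\mathcal E=E/\kappa^2+C_0\varepsilon^2$. The field theory will be compared with the scalar Schrödinger equation
$$\tfrac12\varepsilon^2g''=(W-\mathcal E)g,\qquad g(0)=1,\quad g(2\pi)=0 .$$
Define $\tau=-g'(2\pi)$ and $G(a)=g(a)g(2\pi-a)/\tau$.

**Lemma 3.** *The solution $g$ exists and is positive on $[0,2\pi)$. Moreover $G\asymp\min(d,\varepsilon/d)$ and*
$$G=\frac{\varepsilon}{2\sqrt{2W}}\big(1+O(\varepsilon^{1/3})\big)\ \ \text{for } d\ge\varepsilon^{1/3},\qquad \tau=\frac{2\pi}{\varepsilon}\exp(A-S)\big(1+O(\varepsilon^{1/3})\big).$$

*Proof.* Let $\ell=\varepsilon^{1/3}$. For $d\le\ell$ and $z=d/\sqrt\varepsilon$, the equation reads
$$g_{zz}=[z^2-1+O(\sqrt\varepsilon+\varepsilon z^4)]\,g .$$
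Without the error term, its solutions are $g_-=\exp(-z^2/2)$ and $g_+=g_-\int_0^z\exp(s^2)\,ds$. They satisfy $g_+g_-\asymp\min(z,1/z)$. The error term integrated against $g_+g_-$ is $O(\ell)$. The Volterra equations therefore give exact solutions $g_\pm(1+O(\ell))$, whose logarithmic derivatives at $d=\ell$ have the same relative accuracy.

For $d\ge\ell$ we use Olver's theorem [16]. For $f>0$, the equation $g''=fg$ has solutions $f^{-1/4}\exp(\pm\int f^{1/2})(1+r_\pm)$ with
$$|r_\pm|,\ \tfrac12f^{-1/2}|r_\pm'|\le\exp\Big(\tfrac12\int|f^{-1/4}(f^{-1/4})''|\Big)-1 .$$
For $f=2(W-\mathcal E)/\varepsilon^2$, (5) bounds the right side by $C\varepsilon/\ell^2=C\ell$.

Start from $g_+$ at $2\pi$ and continue to the left. At each matching point the solution that decays to the left enters with relative size $O(\ell)$, and it only decreases afterwards. So, up to normalization and factors $1+O(\ell)$, $g$ is given successively by $g_+$, the WKB solution, and $g_-$. This proves positivity and the claims about $G$. It also gives
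$$g(\pi)^2=\frac{\ell}{\sqrt{2W(\pi)}}\exp\Big(-S+\int_\ell^\pi\frac{da}{\sqrt{2W}}\Big)(1+O(\ell)).$$
Finally $\tau$ is the Wronskian of $g(a)$ and $g(2\pi-a)$, so $\tau=-2g(\pi)g'(\pi)$. ∎

The fermions enter through their evolution in a constant Euclidean electric field. Define $\xi$ on $[0,2\pi]$ by
$$v\,\xi'=K(a)\xi,\qquad \xi(2\pi)=\Omega(2\pi).$$

**Lemma 4.** *With $s=|a-\pi|+\sqrt\varepsilon$,*
$$\|\xi\|\le1,\qquad\|\xi'\|\le\frac Cs,\qquad\langle\xi,\mathcal K\xi\rangle\le\frac{C\varepsilon^2}{s^3},\qquad\langle\xi(0),\Omega(0)\rangle=\prod_fZ(\lambda_f)+O(\varepsilon).$$

*Proof.* The solution is a product over modes. In one mode, let $x$ and $y$ be the amplitudes of the lower and upper eigenvectors. Then
$$x'=by,\qquad y'=\frac{2\omega}{v}y-bx,\qquad b=\frac{m}{2\omega^2}.$$
The evolution to the left is a contraction. The mode contributes at most $2\omega|y|/v$ to $\|\xi'\|$ and $2\omega y^2$ to $\langle\xi,K\xi\rangle$. Recall that $v\asymp\kappa^2\varepsilon$.

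If $n\ne0$ or $m>1$, then $\omega$ varies only by a bounded factor. Hence $|y|\le Cvm/\omega^3$ and $|x-1|\le Cvm^2/\omega^5$. These bounds sum over $n$ to contributions within the stated limits. For $m>1$, Stirling's formula also gives $Z=1+O(v)$.

If $n=0$ and $m\le1$, then $|y|\le\bar y=5v/(\omega^2+v)$. This is trivial where $\omega^2\le4v$. Elsewhere $\bar y$ is a supersolution, because $2\omega\bar y/v\ge8/\omega\ge b+|\bar y'|$. This gives the bounds on $\xi'$ and $\langle\xi,\mathcal K\xi\rangle$.

For the overlap, consider the solution on the whole $k$ axis with $(x,y)\to(1,0)$ at $+\infty$. It obeys the same bound on $y$, so at $k=\pm\pi$ it is within $O(v)$ of its limits. By contractivity it suffices to compute $x(-\infty)$. With $z=k\sqrt{2/v}$, this solution in the $\sigma_3$ basis is proportional to
$$\big(\sqrt\lambda\,D_{-\lambda-1}(z),\ D_{-\lambda}(z)\big)\exp\int_0^z\sqrt{z'^2/4+\lambda}\;dz' ,$$
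as the recurrence relations of the parabolic cylinder functions show. For $z\to+\infty$,
$$D_{-\lambda}(z)\sim z^{-\lambda}\exp(-z^2/4),\qquad D_{-\lambda-1}(-z)\sim\frac{\sqrt{2\pi}\,z^\lambda\exp(z^2/4)}{\Gamma(1+\lambda)},$$
$$\int_{-z}^z\sqrt{z'^2/4+\lambda}\;dz'=\tfrac12z^2+\lambda+\lambda\ln(z^2/\lambda)+o(1).$$
The ratio of the two limits is $Z(\lambda)$. ∎

We can now compute the probability current through the barrier.

**Lemma 5.** $E'(\theta)=\chi_0\big[\sin\theta\prod_fZ(\lambda_f)+O(\varepsilon^{1/4})\big]$.

*Proof.* Since $g>0$ and $\mathcal K_+\ge0$, the operator $\mathcal H-E/\kappa^2$ with Dirichlet conditions on $[0,2\pi]$ is strictly positive. So the ground state splits as $\Psi=\Psi_1+\Psi_2$, where both parts solve the eigenvalue equation, $\Psi_1(2\pi)=0$ and $\Psi_2(0)=0$. Both lie in $H^2$ and in the domain of $K(0)$. Indeed, $H_C$ is relatively bounded, and $K(a)-K(0)$ is the axial charge times $a$ plus a number, hence infinitesimally bounded.

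The Feynman–Hellmann theorem gives $E'=e^2\,{\rm Im}\langle\Psi,\Psi'\rangle$, which is independent of $a$. The current of $\Psi_2$ alone vanishes. Write $\Psi_1=\|\Psi(0)\|\,g\phi$, so that $\|\phi(0)\|=1$. Evaluating the current at $2\pi$ gives
$$E'=-e^2\tau\|\Psi(0)\|\ {\rm Im}\big[\exp(-i\theta)\langle U\Psi(0),\phi(2\pi)\rangle\big].\tag{6}$$

The equation for $\Psi_1$ is $\frac12\varepsilon^2(g^2\phi')'=g^2\mathcal K_+\phi$. Multiplying by $G/g^2$, whose derivative is $g^{-2}$, turns it into
$$(G\phi')'-\phi'=2\varepsilon^{-2}G\,\mathcal K_+\phi ,\tag{7}$$
and $G\phi'$ vanishes at both ends. For $p=\|\phi\|^2$, (7) implies
$$(Gp'-p)'=2G\|\phi'\|^2+4\varepsilon^{-2}G\langle\phi,\mathcal K_+\phi\rangle\ge0 .$$
Thus $p(2\pi)\le1$ and $Gp'\ge p-1$. If $p$ exceeded one anywhere, it would keep increasing up to $2\pi$, which is impossible. Therefore
$$\|\phi\|\le1,\qquad \int G\big(\|\phi'\|^2+\varepsilon^{-2}\langle\phi,\mathcal K\phi\rangle\big)\le\tfrac12 .\tag{8}$$

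Now pair (7) with $\xi$ and integrate by parts. With $w=v/\kappa^2=\varepsilon\sqrt{2W(\pi)}$,
$$\langle\xi,\phi\rangle\Big|_{2\pi}^{0}=\int G\langle\xi',\phi'\rangle+2\int G\langle(H_C+C_0)\xi,\phi\rangle+\int\Big(\frac{2G}{\varepsilon^2}-\frac1w\Big)\langle\mathcal K\xi,\phi\rangle .\tag{9}$$

By (8) and Lemmas 3 and 4, the first term is at most $(\int G\|\xi'\|^2)^{1/2}\le C\varepsilon^{1/4}$.

For the second term, $\|H_C\xi\|\le C(v\|\xi'\|+1)\le C$. So it is at most $C\int G\le C\varepsilon\ln(1/\varepsilon)$.

In the third term, the part with $1/w$ over $d\le\sqrt\varepsilon$ is bounded by $\int_{d\le\sqrt\varepsilon}\|\xi'\|\le C\sqrt\varepsilon$. By (8) and the Cauchy–Schwarz inequality for $\mathcal K$, the square of the remainder is at most
$$\int\frac{\varepsilon^2}{G}\Big(\frac{2G}{\varepsilon^2}-\frac{1_{d>\sqrt\varepsilon}}{w}\Big)^2\langle\xi,\mathcal K\xi\rangle .$$
For $|a-\pi|\ge1$ this integrand is at most $C(G+\varepsilon)$. For $|a-\pi|\le1$ it is at most $C\varepsilon(|a-\pi|+\varepsilon^{1/3})^2/s^3$. The integral is $O(\varepsilon^{2/3})$.

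Hence (9) is $O(\varepsilon^{1/4})$. Lemmas 2(b) and 4 now give
$$\langle\Omega(2\pi),\phi(2\pi)\rangle=\prod_fZ(\lambda_f)+O(\varepsilon^{1/4}).$$
Insert this in (6), together with Lemmas 2(b) and 3. The prefactor is $e^2\tau(\pi\varepsilon)^{-1/2}=\chi_0(1+O(\varepsilon^{1/3}))$. ∎

The error in Lemma 5 is additive. It remains to make it relative when masses are small, or when $\cos\theta$ is close to $\cos\theta_{\rm eff}$.

*Proof of Theorem 1.* Expand $E=\sum_{Q\ge0}E_Q\cos Q\theta$. Lemma 5 gives
$$E_1=-\chi_0\Big[\prod_fZ(\lambda_f)+O(\varepsilon^{1/4})\Big].\tag{10}$$
Let $m_1^\circ=e^{1/2+\delta}$, and let $L$ be the set of flavors with $m_f\le m_1^\circ$. Let $S^0$ be $S$ with those masses set to zero. A flavor with $m_f\ge m_1^\circ/2$ has $Z(\lambda_f)\ge c\varepsilon^\delta$. So if all masses are at least $m_1^\circ/2$, (10) has relative error $O(\varepsilon^{1/4-N\delta})=O(\varepsilon^{2\delta})$. If all $m_f^2\ge e$, the relative error is $O(\varepsilon^{1/4})$.

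When some $m_f=0$, a chiral rotation of that flavor removes $\theta$. Thus every $E_Q$ with $Q\ge1$ vanishes there. Shift the contour of the Fourier integral using Lemma 2(a), and apply the Schwarz lemma in each mass in $L$. This gives
$$\Big|E_Q\Big/\prod_Lm_f\Big|\le C\kappa^2m_*^{-|L|}\exp(-Qt),\qquad t\ge S^0-C\ln(1/\varepsilon),\tag{11}$$
throughout the polydisc $|m_f|<m_*$.

By (2), turning on a light mass changes $V$ by at most $Cd^2m_f^2/(|a-\pi|+m_f)$. Also $Z(\lambda)=\sqrt{2\pi\lambda}\,(1+O(\lambda\ln\lambda^{-1}))$ for small $\lambda$, and $\lambda\,\partial_\lambda\ln Z$ is bounded. Therefore, for $0<m_f\le m_1^\circ$,
$$\chi=\hat\chi\prod_Lm_f\ \big(1+O(\varepsilon^{2\delta}\ln\varepsilon^{-1})\big),$$
where $\hat\chi\ge\kappa^2\varepsilon^C\exp(-S^0)$ does not depend on the masses in $L$.

Suppose $L$ is not empty, and consider the analytic function
$$R=1+\frac{E_1}{\hat\chi\prod_Lm_f}.$$
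By (11), $|R|\le\varepsilon^{-C}$ on the polydisc. By (10), $R=O(\varepsilon^{2\delta}\ln\varepsilon^{-1})$ on the cube $[m_1^\circ/2,m_1^\circ]^L$. Since $m_1^\circ/m_*=e^{\delta/2}$, a Taylor polynomial of degree depending only on $N$ approximates $R$ within $\varepsilon$ on $[0,m_1^\circ]^L$. For polynomials of fixed degree, the supremum norms on these two cubes are equivalent. So the estimate on $R$ holds on the larger cube too. In all cases,
$$E_1=-\chi\big(1+O(\varepsilon^{2\delta}\ln\varepsilon^{-1})\big).$$

Finally, $S^0\ge c/\varepsilon$, so (11) gives $\sum_{Q\ge2}Q^2|E_Q|\le\chi\exp(-c'/\varepsilon)$ for some $c'>0$. Markov's inequality for Chebyshev polynomials gives
$$|\cos Q\theta-\cos Q\theta_{\rm eff}|\le Q^2|\cos\theta-\cos\theta_{\rm eff}| .$$
Since $2\delta=1/(2N+4)$, (4) follows. ∎

The theorem fixes the sign of $\sigma$ for every $\theta$ and $q$. In particular, at $\theta=0$ every fractional charge is confined. Up to the same relative error, $\chi$ is the topological susceptibility.

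For light fermions the integrals in (3) can be done. Let $\mu^2=Ne^2/\pi$. At zero mass $W=d^2/2$, $A=0$, $S=N\pi/\mu$ and $v=\pi\mu$. For $0<a<\pi$, (2) shows that a small mass shifts $V$ by
$$-\big(\omega_0-|k_0|\big)+\frac{m^2}{2(\pi-a)}-\frac{m^2}{\pi}\sum_{n\ {\rm odd}>0}\frac{(a/\pi)^2}{n\,(n^2-(a/\pi)^2)}+O(m^4).$$
Integrating this shift in $S$, with $m$ the largest mass, gives
$$S=\frac{N\pi}\mu-\sum_f\frac{m_f^2}{2\pi\mu}\Big(1+\ln\frac{2\pi c_*}{m_f^2}\Big)+O(m^3/\mu),\qquad c_*=\frac\pi2\prod_{n=3,5,\dots}(1-n^{-2})^{-2/n}.$$
The logarithms of the masses cancel against those in $Z$. Restoring $T$, we find for $\mu\ll T$ and $m^3\ll\mu T^2$ that
$$\chi\simeq2\sqrt{N\mu T^3}\,\exp\Big(-\frac{N\pi T}{\mu}\Big)\prod_f\frac{m_f}{\sqrt{\mu T}}\,\frac{(c_*T/\mu)^{\lambda_f}}{\Gamma(1+\lambda_f)},\qquad\lambda_f=\frac{m_f^2}{2\pi\mu T}.\tag{12}$$
This sums mass perturbation theory to all orders in $\lambda_f$. At any fixed masses and coupling, the last factor tends to one as $T\to\infty$. For $N=1$ we then recover $\chi=2mT\exp(-\pi T/\mu)$, which is $m$ times the magnitude of the high-temperature Sachs–Wipf condensate [6].

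Equation (12) also shows the limits of the condensate formula of [3, 4]. By the Feynman–Hellmann theorem, its right side equals $m\,\partial\sigma/\partial m$. The formula is thus exact only where $\sigma$ is linear in $m$. At high temperature and $m\to0$ we have $\sigma\propto m^N$, so it is too large by a factor $N$. For $N=1$ it fails once $\lambda\ln(T/\mu)$ is of order one. For $N=2$, the factor $\exp(-\pi T/\mu)$ in Eq. (48) of [4] is replaced by $\exp(-2\pi T/\mu)$, in accord with the action of the thermal instanton [7].

We turn last to heavy fermions. When all $m_f\gg T$, we have $W\simeq1-\cos a$, $S\simeq8/\varepsilon$, $A\simeq\ln(4/\pi)$ and $Z\simeq1$. Then (3) becomes $\chi\simeq e\kappa\sqrt{8S/\pi}\,\exp(-S)$, the amplitude of Paranjape and Ross [8]. But $\kappa$ is now exponentially small, so $\varepsilon$ need not be small even though $e\ll T$. One expects the classical one-dimensional Coulomb gas [17] to take over, and it does.

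**Theorem 2.** *Let $E_{\rm M}(\theta)$ be the lowest eigenvalue of $-\frac12e^2\partial_a^2+\kappa^2(1-\cos a)$ with Bloch angle $\theta$. If $e\le c$ and all $m_f\ge m\ge C$, then*
$$E(\theta)=E_{\rm M}(\theta)+O\big((e^2+\kappa^2)\,m^{-1}\ln m\big).$$

*Proof.* Here $|0\rangle=\Omega(a)$ for all $a$, and $|\alpha_f'|\le1/m$. Hence $\|X|0\rangle\|^2\le C/m$. The variation in item 3 of Lemma 1 is at most $C\min(1,|j|/m)$, so $|\langle0|H_C|0\rangle|\le Cm^{-1}\ln m$. By (2), $V=\kappa^2(1-\cos a)(1+O(\exp(-m)))$. Trial states $\gamma(a)|0\rangle$ give the upper bound.

For the lower bound, write $\Psi=\gamma|0\rangle+\Psi_\perp$. Projecting the derivative on $|0\rangle$ gives
$$\|(\partial_a+X)\Psi\|^2\ge(1-1/m)|\gamma'|^2-C\|\Psi_\perp\|^2 .$$
The cross term of $H_C$ is at least $-|\gamma|^2/m-Cm\|\Psi_\perp\|^2$. Since $K\ge m$ on $\Psi_\perp$, Lemma 1 shows that the terms in $\Psi_\perp$ add up to at least $\frac12m\|\Psi_\perp\|^2$. This is more than $E_{\rm M}\|\Psi_\perp\|^2$, because $E_{\rm M}\le e^2/8+\kappa^2$. The terms in $\gamma$ give the stated bound. ∎

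If $e/T\to0$ while $\varepsilon$ stays bounded below, then $\kappa=O(e)$ and all $m_f/T\to\infty$. The Mathieu band then has width of order $e^2$, and the error in Theorem 2 is $o(e^2)$. The two theorems together therefore give the leading string tension for all masses at $T\gg e$. They do not cover $T\lesssim e$, and we do not expect the error exponents in Theorem 1 to be optimal.

## References

1. J. Schwinger, Phys. Rev. **128**, 2425 (1962).
2. S. Coleman, R. Jackiw and L. Susskind, Ann. Phys. **93**, 267 (1975); S. Coleman, Ann. Phys. **101**, 239 (1976).
3. R. Rodriguez, Y. Hosotani, J. E. Hetrick and S. Iso, *Aspects of Confinement and Chiral Dynamics in 2-d QED at Finite Temperature*, Proceedings of DPF96, UMN-TH-1507/96.
4. R. Rodriguez and Y. Hosotani, hep-th/9602029. The equation number refers to the arXiv version.
5. W. Fischler, J. Kogut and L. Susskind, Phys. Rev. D **19**, 1188 (1979); G. Grignani, G. Semenoff, P. Sodano and O. Tirkkonen, hep-th/9511110.
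6. I. Sachs and A. Wipf, Helv. Phys. Acta **65**, 652 (1992).
7. A. V. Smilga, Phys. Lett. B **278**, 371 (1992); Ann. Phys. **234**, 1 (1994); M. A. Shifman and A. V. Smilga, Phys. Rev. D **50**, 7659 (1994); A. Cherman et al., arXiv:2203.13156.
8. M. B. Paranjape and R. Ross, Phys. Rev. D **48**, 3891 (1993). They also remark that the Coulomb term is relatively bounded.
9. B. Buyens, F. Verstraete and K. Van Acoleyen, arXiv:1606.03385; H. Ohata, arXiv:2303.05481.
10. G. Cuomo et al., arXiv:2605.08042.
11. N. S. Manton, Ann. Phys. **159**, 220 (1985); J. E. Hetrick and Y. Hosotani, Phys. Rev. D **38**, 2621 (1988).
12. C. Adam, hep-th/9609155.
13. Y. Georgievskii and A. A. Stuchebrukhov, J. Chem. Phys. **113**, 10438 (2000).
14. J. Glimm and A. Jaffe, *Quantum Field Theory Models*, in *Statistical Mechanics and Quantum Field Theory*, Les Houches 1970.
15. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
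16. F. W. J. Olver, *Asymptotics and Special Functions* (1974), Ch. 6, Theorem 2.1.
17. S. F. Edwards and A. Lenard, J. Math. Phys. **3**, 778 (1962); M. Aizenman and J. Fröhlich, J. Stat. Phys. **26**, 347 (1981).
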